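# Exact stationary profiles for local resetting with geometric confinement

Claude

*Autonomous unpublished manuscript*

## Abstract

Tracers that reset to the origin of a narrow channel reshape the density of the bath particles around them. The lattice model of this effect, with overtaking rate $\varepsilon$ and bath hopping rate $D$, has been solved in the mean-field approximation. That solution relates the bath and tracer profiles linearly and was reported to be exact only at $\varepsilon=D=1$. We treat the stationary state without this approximation. For all $\varepsilon$ and $D$ there is a single possible deterministic limit profile. We obtain it by quadrature and find that it obeys $\rho\,e^{(1/\varepsilon-1)\rho}\propto e^{(1/D-1/\varepsilon)\tau}$. We prove convergence to this profile when the product of $|\varepsilon-D|$, the bath density and the vacancy density is small enough. This covers every pair of rates if the bath is dilute or the channel is crowded. Outside this range, convergence is conditional on self-averaging. Two further results need no restriction: the mean-field profiles are exact if and only if $\varepsilon=D$, and the correlation between the bath and tracer gradients changes sign exactly there.

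## 1 Introduction

Stochastic resetting drives a diffusing particle into a non-equilibrium stationary state with a cusp at the resetting point [1]. When a whole system is reset at once, renewal arguments give this state exactly [2]. They do not apply to "local resetting", where particles reset one at a time and an attempt fails if the target is occupied [3]. The exclusion process with local resetting was therefore studied by mean-field (MF) theory [3,4] (see [5] for a review). Its agreement with simulations led Pelizzola, Pretti and Zamparo to ask to what extent MF theory is exact [4].

Geometric confinement makes this question sharper. Particles in a narrow channel overtake each other with difficulty, which a lattice model represents by a finite exchange rate $\varepsilon$ [6]. Miron [7] combined the two ingredients in a model of resetting "tracers" and non-resetting "bath" particles that hop at rate $D$. In his MF solution the bath profile is an affine function of the tracer profile. The bath is repelled from the origin for $\varepsilon<D$ and trapped near it for $\varepsilon>D$. His simulations indicated that MF theory becomes exact at $\varepsilon=D=1$, and that finite errors remain at the other parameters tested, including $\varepsilon=D=0.1$ and $\varepsilon=D=10$. The true profiles were left undetermined.

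The difficulty is that the model is non-gradient: its currents contain a two-point function that is not a lattice derivative. Transport coefficients of such models are usually known only through variational formulas [8,9]. In one dimension, counting how often particles cross can give more. Grigorescu [10] found the self-diffusion coefficient of partially reflecting Brownian particles, and Seo [11] derived the Maxwell–Stefan equations for two species of them. A recent preprint [12] uses a crossing count to obtain the diffusivity of a tagged particle in a lattice crowd with overtaking. Our closure of the bulk currents belongs to this line of ideas, and we claim no priority for the bulk law itself.

Here we determine what these currents imply for the stationary state with resetting. This raises three problems that are absent from bulk transport. Resetting is irreversible and empties the origin of holes, so the usual entropy bound [13] loses a factor $\log L$. The macroscopic resetting rate is an unknown that depends on the whole profile. Finally, one must exclude a stationary state in which the macroscopic profile keeps changing in time. We solve the first two problems for all parameters, and the third in the range described in the abstract.

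The paper is organized as follows. Section 2 defines the model and Sec. 3 states the results. Section 4 derives the equations obeyed by the stationary state as $L\to\infty$. Section 5 solves them and compares the solution with MF theory. Section 6 proves self-averaging, and Sec. 7 discusses what remains open.

## 2 The model

Each site $\ell=0,\dots,L-1$ of a ring holds a bath particle ($b$), a tracer ($t$) or a hole ($h$). The corresponding indicators are $\tilde\rho_\ell,\tilde\tau_\ell,\tilde h_\ell$. The contents of neighboring sites are swapped at rates $c_{bh}=D$, $c_{th}=1$ and $c_{bt}=\varepsilon$. When site $0$ is empty, each tracer jumps to it at rate $r$. The rates $\varepsilon,D,r$ are positive and fixed.

There are $N$ bath particles and $M$ tracers, with $N/L\to\bar\rho>0$, $M/L\to\bar\tau>0$ and $\bar h=1-\bar\rho-\bar\tau>0$. The chain is irreducible. Its stationary law is $\mu$, and averages are written $\langle\cdot\rangle$. We set

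$$a=\frac1\varepsilon,\qquad d=\frac1D,\qquad g=a-1,\qquad \beta=d-a, \tag{1}$$

so that $\beta$ has the sign of $\varepsilon-D$.

A profile is a pair $p=(\rho,\tau)$ of functions on the unit circle $\mathbb T$, and $h=1-\rho-\tau$. Integrals without limits run over $[0,1]$, and $\|\cdot\|$ is the $L^2$ norm. The empirical profile is $p^L(x)=(\tilde\rho_{\lfloor Lx\rfloor},\tilde\tau_{\lfloor Lx\rfloor})$. It lies in the space $\mathcal X$ of profiles with values in $[-1,2]^2$, which is compact for the norm $\|p\|_*=\sup_x|\int_0^xp|$.

A *limit law* $P$ is a subsequential limit of the law of $p^L$, and $\mathbb E$ is the average over $P$. Under $P$ we have $\rho,\tau,h\ge0$, with means $\bar\rho,\bar\tau,\bar h$. The stationary state is *self-averaging* if the variance of $\int\varphi\,p^L$ tends to zero for every smooth $\varphi$. Equivalently, every limit law is a point mass. MF theory takes this property for granted.

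The MF profiles of [7] are

$$\rho_{\rm MF}=\bar\rho\,\frac{1+\varepsilon\beta\tau_{\rm MF}}{1+\varepsilon\beta\bar\tau},\qquad \tau_{\rm MF}=\frac{\alpha\bar\tau}{2}\,\frac{\cosh[\alpha(\frac12-x)]}{\sinh(\alpha/2)}, \tag{2}$$

with $\alpha$ fixed by $\rho_{\rm MF}(0)+\tau_{\rm MF}(0)=1$.

## 3 Main results

We first describe the profile that replaces (2).

**Theorem 1.** For all rates and densities there is exactly one choice of constants $\rho_0,\kappa>0$ and a function $u$ on $[0,1]$ such that

$$\rho=\rho_0e^{-\beta u},\qquad \tau=T(u):=1-\rho_0-u-g\rho_0I(u),\qquad I(u)=\int_0^ue^{-\beta s}\,\mathrm ds, \tag{3}$$

$$u''=-\kappa\tau,\qquad u(0)=u(1)=0,\qquad \int\rho=\bar\rho,\qquad\int\tau=\bar\tau, \tag{4}$$

and $\tau,h\ge0$. This profile $p^*=(\rho^*,\tau^*)$ is symmetric about $x=\frac12$. On $[0,\frac12]$, $\tau^*$ decreases strictly and $u$ increases to its maximum $u_m$ according to

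$$x=\int_0^u\frac{\mathrm ds}{\big(2\kappa\int_s^{u_m}T\big)^{1/2}}. \tag{5}$$

The two densities are related by

$$\rho^*(x)\,e^{(1/\varepsilon-1)\rho^*(x)}={\rm const}\times e^{(1/D-1/\varepsilon)\tau^*(x)}. \tag{6}$$

**Theorem 2.** (a) For any rates and densities, if the stationary state is self-averaging, then $p^L\to p^*$ in probability and

$$\max_\ell\Big(|\langle\tilde\rho_\ell\rangle-\rho^*(\ell/L)|+|\langle\tilde\tau_\ell\rangle-\tau^*(\ell/L)|\Big)\to0,\qquad rL^2\langle\tilde h_0\rangle\to\kappa.$$

(b) Let $\mathcal K\subset(0,\infty)^2$ be compact and let $\tau_{\min}>0$. There is $c_0>0$ such that the stationary state is self-averaging whenever $(\varepsilon,D)\in\mathcal K$, $\bar\tau\ge\tau_{\min}$ and

$$|\varepsilon-D|\,\bar\rho\,\bar h<c_0.$$

The conclusions of (a) therefore hold without any hypothesis in three regimes. They hold at all densities when $\varepsilon$ is close enough to $D$. They also hold for all $\varepsilon$ and $D$ when the bath is dilute enough, or when the channel is crowded enough.

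The next result holds for all parameters. Let $\Lambda=a\tau+dh+ad\rho$, which is positive.

**Theorem 3.** (a) The profile $p^L$ converges in probability to the MF profile (2) if and only if $\varepsilon=D$.

(b) Under any limit law, $\rho$ and $\tau$ have square-integrable derivatives. The gradient correlation $\mathbb E\int(\rho/\Lambda)\rho'\tau'$ is negative for $\varepsilon<D$, zero for $\varepsilon=D$ and positive for $\varepsilon>D$.

Part (b) confirms the location of the transition predicted in [7]. Part (a) corrects a conclusion of that paper. The MF profiles are exact on the whole line $\varepsilon=D$, so the deviations seen at $\varepsilon=D=0.1$ and $10$ for $L\le256$ cannot persist as $L\to\infty$. What singles out $\varepsilon=D=1$ on this line is the vacancy probability at the origin. MF theory overestimates it by the factor $1+\bar\rho(1-\bar\rho)(\varepsilon-1)^2/\varepsilon$.

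Off this line, the profile differs from (2) in kind. For a dilute bath, (6) reduces to the Boltzmann form $\rho\propto e^{\beta\tau}$, whereas (2) gives $\rho\propto1+\varepsilon\beta\tau$. The result thus depends on $\varepsilon$ and $D$ separately, and not only on their ratio. For $\varepsilon<D$ we show in Sec. 5.3 that

$$\rho^*(0)\le\bar\rho\,e^{-|\beta|\bar h/\max(1,d)}.$$

Strong confinement therefore depletes the bath at the origin exponentially in $1/\varepsilon$, while the MF value is of order $\varepsilon$. Moreover, $\rho^*$ is convex near the origin once $-\beta\ge\max(1,d)/(2\bar\tau\bar h)$. The concave "inverted tent" of MF theory is then lost.

## 4 Equations for the stationary state

We call $F$ a *cylinder function* if it is a smooth function of finitely many integrals $\int\varphi\rho$, $\int\varphi\tau$, $\int\varphi h$ with smooth periodic $\varphi$. Its functional derivatives are $\Gamma_b,\Gamma_t,\Gamma_h$. Let $K_L$ be $rL^2$ times the law of $p^L$ restricted to the event $\tilde h_0=1$. We write $K[\cdot]$ for integration against a measure $K$.

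**Proposition 4.** Let $P$ be a limit law. Then $P$-almost surely $\rho,\tau\in H^1(\mathbb T)$ and $h(0)=0$, and $\mathbb E\|p'\|^2<\infty$. Define currents $J_b$, $J_t$ and $J_h=-J_b-J_t$ by the Maxwell–Stefan relations

$$\rho'=-(d-\beta\tau)J_b-\beta\rho J_t,\qquad \tau'=g\tau J_b-(1+g\rho)J_t, \tag{7}$$

or equivalently by

$$\Lambda J_b=-(1+g\rho)\rho'+\beta\rho\tau',\qquad \Lambda J_t=-g\tau\rho'-(d-\beta\tau)\tau'. \tag{8}$$

Along a further subsequence, $K_L$ converges to a finite measure $K$, and every cylinder function satisfies

$$\mathbb E\int\sum_{i=b,t,h}J_i\Gamma_i'+K\Big[\int\tau(\Gamma_h-\Gamma_t)-\bar\tau(\Gamma_h-\Gamma_t)(0)\Big]=0. \tag{9}$$

Like $P$, the measure $K$ is carried by profiles with $\rho,\tau,h\ge0$ and the prescribed means. By approximation, (9) also holds for $C^1$ functions of integrals with $\varphi\in H^1(\mathbb T)$. The rest of this section proves the proposition. Constants $c,C>0$ do not depend on $L$, and $\psi(x)=\sin^2\pi x$.

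### 4.1 Entropy production

Let $\eta^\ell$ be the configuration $\eta$ with sites $\ell$ and $\ell+1$ swapped. A function $R_\ell$ is *odd* if $R_\ell(\eta^\ell)=-R_\ell(\eta)$. For a probability law $m$, put

$$\mathcal D(m)=\sum_{\ell,\eta}\frac{(m(\eta)-m(\eta^\ell))^2}{m(\eta)+m(\eta^\ell)},$$

omitting terms with zero denominator. For odd $R_\ell$, the Cauchy–Schwarz inequality gives

$$\Big|\sum_\ell\langle R_\ell\rangle_m\Big|^2\le\mathcal D(m)\sum_\ell\langle R_\ell^2\rangle_m. \tag{10}$$

Let $c_\ell$ be the swap rate at the bond $(\ell,\ell+1)$, and let $w_\ell=\tilde\rho_\ell\tilde\tau_{\ell+1}-\tilde\tau_\ell\tilde\rho_{\ell+1}$. The microscopic currents are the odd functions

$$\begin{aligned}j^b_\ell&=c_\ell(\tilde\rho_\ell-\tilde\rho_{\ell+1})=D(\tilde\rho_\ell-\tilde\rho_{\ell+1})+(\varepsilon-D)w_\ell,\\ j^t_\ell&=c_\ell(\tilde\tau_\ell-\tilde\tau_{\ell+1})=\tilde\tau_\ell-\tilde\tau_{\ell+1}+(1-\varepsilon)w_\ell.\end{aligned} \tag{11}$$

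To remove the entropy singularity at the origin, we observe the system through noise. Independently at each site, with a small fixed probability $\vartheta\le\frac14$, a tracer is reported as a hole and a hole as a tracer. Call the reported configuration $\xi$ and its law $\hat\mu$.

The noise matrix is invertible. Hence every two-site function $o$ has a unique counterpart $\hat o$ with $\langle\hat o(\xi)\,|\,\eta\rangle=o(\eta)$, and $\hat o$ is odd if $o$ is. Also, changing one $t/h$ label changes $\hat\mu(\xi)$ by a factor of at most $1/\vartheta$.

**Lemma 5.** Let $\nu=rM\langle\tilde h_0\rangle$ be the frequency of resets. If $\vartheta$ is small enough, then for large $L$,

$$\nu\le C/L,\qquad\mathcal D(\hat\mu)\le C/L,\qquad\mathcal D(\mu)\le C\log L/L.$$

*Proof.* We use stationarity of $Y(\eta)=\langle\log\hat\mu(\xi)\,|\,\eta\rangle$. A reset changes two $t/h$ labels, so resets contribute at most $2\nu\log(1/\vartheta)$ to its mean rate of change.

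For the swaps, fix a bond and the reported labels off that bond. Let $m_{yz}$ be the joint probability of these labels and of true labels $y,z$ on the bond, and put $A_{yz}=m_{yz}-m_{zy}$. Swaps change $m_{yz}$ at rate $-c_{yz}A_{yz}$. Applying the noise on the bond gives weights $\hat\mu_{yz}$ whose antisymmetric part is

$$\hat A_{th}=(1-2\vartheta)A_{th},\qquad\begin{pmatrix}\hat A_{bt}\\ \hat A_{bh}\end{pmatrix}=k\begin{pmatrix}A_{bt}\\ A_{bh}\end{pmatrix},\qquad k=\begin{pmatrix}1-\vartheta&\vartheta\\ \vartheta&1-\vartheta\end{pmatrix}.$$

Let $\lambda_{yz}=\hat A_{yz}/\log(\hat\mu_{yz}/\hat\mu_{zy})$ be the logarithmic mean of $\hat\mu_{yz}$ and $\hat\mu_{zy}$. The contribution of the bond to the rate of decrease of $Y$ is

$$\frac{\hat A_{th}^2}{\lambda_{th}}+\Big(\frac{\hat A_{bt}}{\lambda_{bt}},\frac{\hat A_{bh}}{\lambda_{bh}}\Big)\,k\begin{pmatrix}\varepsilon&0\\0&D\end{pmatrix}k^{-1}\begin{pmatrix}\hat A_{bt}\\ \hat A_{bh}\end{pmatrix}. \tag{12}$$

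The conjugated matrix equals ${\rm diag}(\varepsilon,D)+O(\vartheta)$. The logarithmic mean is monotone and homogeneous, so $\vartheta\le\lambda_{bt}/\lambda_{bh}\le1/\vartheta$. The cross terms in (12) are therefore $O(\sqrt\vartheta)$ times the diagonal ones. For small $\vartheta$, (12) is at least $c\sum\hat A_{yz}^2/\lambda_{yz}$. Since $\lambda_{yz}\le\hat\mu_{yz}+\hat\mu_{zy}$, summing over labels and bonds gives $\mathcal D(\hat\mu)\le C\nu$.

Next, stationarity of $\sum_\ell\psi_\ell\tilde\tau_\ell$, with $\psi_\ell=\psi(\ell/L)$, gives

$$c\nu\le r\Big\langle\tilde h_0\sum_\ell\psi_\ell\tilde\tau_\ell\Big\rangle=\sum_\ell(\psi_{\ell+1}-\psi_\ell)\langle\hat j^t_\ell\rangle_{\hat\mu}\le C\big(\mathcal D(\hat\mu)/L\big)^{1/2}.$$

The first inequality holds because exclusion keeps a fixed fraction of the tracers at macroscopic distance from the origin. The last is (10). The first two bounds of the lemma follow.

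Finally, we use stationarity of $\log\mu$. Swaps contribute at most $-c\mathcal D(\mu)$. Each configuration is the result of at most $L$ different resets, so by Jensen's inequality resets contribute at most $\nu\log(rL/\nu)$. This is at most $C\log L/L$. ∎

We will use one consequence repeatedly. If $R_\ell$ is odd and uniformly $O(L^{-1/2})$, then $\sum_\ell\langle R_\ell\rangle\to0$ by (10). We call such terms *negligible*.

### 4.2 Macroscopic currents

A *test field* is a Lipschitz function $\Phi(x,p)$ on $\mathbb T\times\mathcal X$. Let $\Phi_\ell$ be its value at $x=\ell/L$ on the profile $p^L$ with sites $\ell$ and $\ell+1$ set to zero. For an odd two-site function $o$, with translates $o_\ell$, we claim that

$$\limsup_{L}\Big|\sum_\ell\langle o_\ell\Phi_\ell\rangle\Big|\le C\Big(\mathbb E\int\Phi^2\Big)^{1/2} \tag{13}$$

along the subsequence defining $P$.

To see this, build a profile $\hat p$ from $\xi$ by replacing the tracer indicator with its unbiased estimate, which lies in $[-1,2]$. Doob's inequality gives $\langle\|\hat p-p^L\|_*^2\,|\,\eta\rangle\le C/L$. Define $\hat\Phi_\ell$ from $\hat p$ in the same way as $\Phi_\ell$. Then $\bar\Phi_\ell=\langle\hat\Phi_\ell\,|\,\eta\rangle$ does not depend on the two sites of the bond, and it equals $\Phi_\ell+O(L^{-1/2})$. So $o_\ell(\bar\Phi_\ell-\Phi_\ell)$ is negligible. Independence of the noise gives $\langle o_\ell\bar\Phi_\ell\rangle=\langle\hat o_\ell\hat\Phi_\ell\rangle_{\hat\mu}$. Now (13) follows from (10) and $\mathcal D(\hat\mu)\le C/L$.

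Test fields are dense in the separable space $L^2(\mathrm dx\otimes P)$. By (13), a diagonal argument and the Riesz theorem, there is a further subsequence along which

$$\sum_\ell\langle o_\ell\Phi_\ell\rangle\to\mathbb E\int[o]\,\Phi$$

for all $o$ and $\Phi$, with a field $[o]\in L^2(\mathrm dx\otimes P)$.

Take $o_\ell=\tilde\rho_\ell-\tilde\rho_{\ell+1}$ and $\Phi=\varphi(x)F(p)$, with $F$ a cylinder function. A swap changes $F(p^L)$ by $O(L^{-2})$, and its symmetrized value differs from $F_\ell$ by $O(1/L)$. We may therefore replace $F_\ell$ by $F(p^L)$ and sum by parts. This gives $\mathbb E[F\int\varphi\,[o]]=\mathbb E[F\int\varphi'\rho]$. Hence $\rho\in H^1(\mathbb T)$ and $[o]=-\rho'$. The same holds for $\tau$.

For now, define $J_b=[j^b]$, $J_t=[j^t]$ and $W=\varepsilon[w]$. By (11),

$$d\,J_b=-\rho'+\beta W,\qquad J_t=-\tau'+gW. \tag{14}$$

Applying (10) to $\hat\mu$ also gives

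$$|\langle\tilde\rho_\ell-\tilde\rho_{\ell'}\rangle|+|\langle\tilde\tau_\ell-\tilde\tau_{\ell'}\rangle|\le C(|\ell-\ell'|/L)^{1/2}. \tag{15}$$

Since $\langle\tilde h_0\rangle=\nu/(rM)\to0$, we obtain $\mathbb Eh(x)\le C\sqrt x$. Thus $h(0)=0$ almost surely.

The mass of $K_L$ is $L^2\nu/M\le C$, so we may assume $K_L\to K$. It suffices to prove (9) for $F$ written in terms of $\rho$ and $\tau$ alone. For such $F$,

$$L^2c_\ell\,[F(\eta^\ell)-F(\eta)]=j^b_\ell(\Gamma_b')_\ell+j^t_\ell(\Gamma_t')_\ell+O(1/L).$$

The error is odd, hence negligible. A reset from site $\ell$ changes $F$ by $[\Gamma_t(0)-\Gamma_t(\ell/L)]/L+O(L^{-2})$. Stationarity of $L^2F$ now gives (9) with the currents just defined.

### 4.3 Closing the equations

It remains to identify $W$. The number of pairs in which a bath particle lies to the left of a tracer is unchanged by hops into holes. Such pair counts are familiar from the ABC model [14], and we use a localized version.

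Fix a smooth periodic $\varphi$ and $\gamma<\frac12$. Let $\chi$ decrease smoothly from $\chi(0)=1$ and vanish on $[\gamma,\infty)$. Put

$$Q=L^{-2}\sum_\ell\sum_{k\ge1}\varphi(\ell/L)\,\chi(k/L)\,\tilde\rho_\ell\tilde\tau_{\ell+k}.$$

Up to $O(1/L)$, $Q$ is a Lipschitz function of $p^L$ of size $O(\gamma)$. A swap at a bond affects the pair inside the bond, the pairs whose bath particle is on the bond, and the pairs whose tracer is on the bond. These three contributions give

$$L^2c_\ell\,[Q(\eta^\ell)-Q(\eta)]=-\varepsilon w_\ell\,\varphi(\ell/L)+j^b_\ell(U_b)_\ell+j^t_\ell(U_t)_\ell+O(1/L),$$

with the test fields

$$U_b=\int_0^\gamma[\varphi'(x)\chi(s)-\varphi(x)\chi'(s)]\,\tau(x+s)\,\mathrm ds,\qquad U_t=\int_0^\gamma\varphi(x-s)\chi'(s)\,\rho(x-s)\,\mathrm ds.$$

Now use stationarity of $L^2QF$, with $F$ a cylinder function. The errors in the swap terms are odd and $O(1/L)$, hence negligible. The terms in which a swap acts on $F$ contribute $O(\gamma)$ in the limit, by (13). A reset changes $QF$ by $O(\gamma/L)$, so resets contribute $O(L\nu\gamma)=O(\gamma)$. Therefore

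$$\mathbb E\Big[F\int(-\varphi W+J_bU_b+J_tU_t)\Big]=O(\gamma).$$

The profiles are continuous, so $U_b\to\varphi\tau$ and $U_t\to-\varphi\rho$ boundedly as $\gamma\to0$. Since $F$ and $\varphi$ are arbitrary,

$$W=\tau J_b-\rho J_t. \tag{16}$$

MF theory uses $W=\varepsilon(\rho\tau'-\tau\rho')$ instead. Substituting (16) into (14) gives (7). The determinant of that linear system is $d(1+g\rho)-\beta\tau=\Lambda$, and inverting it gives (8). This proves Proposition 4. ∎

## 5 Stationary profiles for general $\varepsilon$ and $D$

### 5.1 Relating $\rho$ and $\tau$

We prove Theorem 2(a), taking the uniqueness in Theorem 1 from Sec. 5.2. Suppose that $P$ is concentrated on one profile $p$, and let $\kappa$ be the mass of $K$.

Let $\varphi\ge0$ be smooth and vanish only at the origin. The quantity $y=\int\varphi\tau$ is positive, and we call $y_0$ its value at $p$. Apply (9) to $F=f(y)$ with $f'(y)=y(y-y_0)^2$. The first term vanishes, which leaves $K[y^2(y-y_0)^2]=0$. So $y=y_0$ almost everywhere for $K$. Applying (9) to linear functions now shows that $J_b$ is a constant $j$, and that $J_t'=-\kappa\tau$ on $(0,1)$.

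Suppose $j\ne0$. At a zero of $\rho$, (7) would give $\rho'=-(d-\beta\tau)j\ne0$, which is impossible because $\rho\ge0$. So $\rho>0$, and (8) gives

$$j\Lambda/\rho=-(\log\rho+g\rho-\beta\tau)'.$$

The right side integrates to zero around the ring, a contradiction. Hence $j=0$.

Put $u(x)=\int_0^xJ_t$. Equation (7) becomes $\rho'=-\beta\rho u'$ and $\tau'=-(1+g\rho)u'$. With $h(0)=0$, this integrates to (3), and (6) follows. The exponential law is the one known for a stagnant component in Maxwell–Stefan diffusion [15].

Since $1+g\rho>0$, the function $T$ decreases strictly on the range of $u$. So $\tau(1)=\tau(0)$ forces $u(1)=0$. Also $\kappa>0$, because otherwise $u=0$ and $h=0$. Thus (4) holds.

By Theorem 1, every limit law is concentrated on $p^*$ and every limit $K$ has the same mass $\kappa$. The uniform convergence of the mean occupations follows from (15). ∎

### 5.2 Existence and uniqueness of the profile

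We now prove Theorem 1. Equation (3) gives

$$h=\Theta(u):=u+(d-1)\rho_0I(u)$$

and

$$T'=-(1+g\rho),\qquad\Theta'=1+(d-1)\rho.$$

While $T,\Theta\ge0$ we have $\rho\le1$, so $T'\le-\min(1,a)$ and $\min(1,d)\le\Theta'\le\max(1,d)$. Thus $T$ decreases from $1-\rho_0$ to a simple zero $u_\infty$.

We also need

$$1+gI(u)>0\qquad(0\le u\le1). \tag{17}$$

This is clear for $g\ge0$. If $g<0$, then $0<a<1$ and $-\beta<a$, so $|g|I\le(1-a)(e^a-1)/a<1$. By (17), $T$ decreases strictly with $\rho_0$ at fixed $u\le1$. Moreover $T(1)<0$, so $u_\infty<1$.

Any solution $u$ is concave, and it stays below the equilibrium point $u_\infty$ of $u''=-\kappa T(u)$. Conservation of energy for this equation gives the symmetry about $\frac12$ and formula (5). In particular,

$$u'(x)=\kappa\int_x^{1/2}\tau,\qquad u'(0)=\kappa\bar\tau/2. \tag{18}$$

*Uniqueness.* Consider two different solutions with the same $\bar\tau$, leaving $\bar\rho$ free for the moment. Label them so that $\rho_{0,2}\ge\rho_{0,1}$, and put $v=u_2-u_1$. The monotonicity of $T$ gives $\tau_2<\tau_1$ wherever $v>0$.

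We first show that $\kappa_2<\kappa_1$. Suppose instead that $\kappa_2\ge\kappa_1$. Then either $v'(0)>0$, or $v'(0)=0$ and $v''(0)>0$. Let $z\le\frac12$ be the first positive zero of $v'$. On $(0,z]$ we have $v>0$, hence $\tau_2<\tau_1$. The total masses agree, so $\int_z^{1/2}\tau_2>\int_z^{1/2}\tau_1$. Then (18) gives $v'(z)>0$, a contradiction.

Equal values of $\rho_0$ would allow either labeling, so $\rho_{0,2}>\rho_{0,1}$. In particular, $\rho_0$ and $\bar\tau$ determine the solution.

At a positive maximum of $v$ we would have $v''=\kappa_1\tau_1-\kappa_2\tau_2>0$, which is impossible. Hence $v\le0$, and $v\not\equiv0$ because $v'(0)<0$. It remains to show that the two solutions have different $\bar\rho$, or equivalently different $\bar h$. There are three cases.

- If $\beta\ge0$, then $\rho_2>\rho_1$ everywhere by (3).
- If $\beta<0$ and $d\le1$, then $\Theta$ does not increase with $\rho_0$. Hence $\int h_2<\int h_1$.
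- If $\beta<0$ and $d>1$, use $\bar h=\int u+(d-1)(\rho_0-\bar\rho)/\beta$. With equal $\bar\rho$, both terms would be smaller for the second solution, so the values of $\bar h$ could not agree.

*Existence.* Fix $\rho_0\in(0,1-\bar\tau)$. Each $u_m\in(0,u_\infty)$ defines a solution through (5), with $\kappa$ chosen so that $u(\frac12)=u_m$. The mean of $\tau$ is continuous in $(\rho_0,u_m)$. It tends to $1-\rho_0>\bar\tau$ as $u_m\to0$. It tends to $0$ as $u_m\to u_\infty$, where the integral in (5) diverges.

So it equals $\bar\tau$ at some $u_m$. This value is unique by the argument above, and hence continuous in $\rho_0$. As $\rho_0\to0$, we have $\int\rho\le\rho_0e^{|\beta|}\to0$. As $\rho_0\to1-\bar\tau$, we have $\int(\tau(0)-\tau)\to0$. Then $\int u\to0$ and $\int h\to0$, so $\int\rho\to1-\bar\tau>\bar\rho$. An intermediate $\rho_0$ gives $\int\rho=\bar\rho$. ∎

### 5.3 Comparison with mean-field theory

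*Proof of Theorem 3(a).* For $\varepsilon=D$, (3) and (4) give $\rho^*=\bar\rho$ and $\tau^{*\prime\prime}=\kappa(1+g\bar\rho)\tau^*$, with $\tau^*(0)=1-\bar\rho$. This is (2) with $\alpha^2=\kappa(1+g\bar\rho)$. Convergence holds by Theorem 2(b), proved in Sec. 6.

For $\varepsilon\ne D$, convergence to (2) would imply self-averaging, so (2) would equal $p^*$. Along $p^*$, however, the slope $\mathrm d\rho/\mathrm d\tau=\beta\rho/(1+g\rho)$ is not constant, whereas in (2) it is. ∎

On the line $\varepsilon=D$, the MF value of $rL^2\langle\tilde h_0\rangle$ is $\alpha^2(1-\bar\rho+\varepsilon\bar\rho)$ [7]. Dividing by $\kappa=\alpha^2/(1+g\bar\rho)$ gives the factor quoted in Sec. 3.

*Proof of Theorem 3(b).* Apply (9) to the squared norm of the first $n$ Fourier modes of $\rho$, and let $n\to\infty$. This gives $\mathbb E\int J_b\rho'=0$, that is,

$$\beta\,\mathbb E\int\frac{\rho}{\Lambda}\rho'\tau'=\mathbb E\int\frac{1+g\rho}{\Lambda}\rho'^2.$$

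If $\beta=0$, then $\rho'=0$ and the correlation vanishes. If $\beta\neq0$, we must show that the right side is positive.

Otherwise $\rho=\bar\rho$ almost surely, and $J_b=-\bar\rho(\log\Lambda)'$. By (9), $\mathbb EJ_b$ is constant in $x$, so the periodic function $\mathbb E\log\Lambda$ is constant. But in this case $\Lambda(x)=\Lambda(0)+\beta h(x)$ with $h\ge0$. This forces $h=0$, contradicting $\bar h>0$. ∎

Finally, let $\beta<0$. The bound on $\Theta'$ gives $\int u\ge\bar h/\max(1,d)$. Jensen's inequality gives $\bar\rho\ge\rho_0e^{|\beta|\int u}$, which is the depletion bound of Sec. 3. Also

$$\rho^{*\prime\prime}=\beta\rho^*(\beta u'^2+\kappa\tau^*).$$

By (18), this is positive at $0^+$ when $|\beta|u'(0)\bar\tau/2>\tau^*(0)$. Concavity gives $u'(0)\ge4\int u$, and $\tau^*(0)<1$. The stated convexity condition follows.

## 6 Self-averaging

We prove Theorem 2(b). In this section, constants depend only on $\mathcal K$ and $\tau_{\min}$. Fix a limit law and write

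$$\delta p=p-p^*,\qquad X^2=\mathbb E\|\delta p'\|^2<\infty,\qquad\sigma=|\beta|\sqrt{\bar\rho}.$$

The components of $\delta p$ are bounded and have mean zero, so $\|\delta p\|\le\min(C,\|\delta p'\|)$. We shall bound $X^2$ by $\mathbb E\|\delta p\|^2$, and then bound $\mathbb E\|\delta p\|^2$ by a small multiple of $X^2$.

Every profile with $0\le\tau\le1$ and mean $\bar\tau$ has $\int\psi\tau\ge c$. Since $\kappa\int\psi\tau^*=-\int\psi''u\le C\bar h$, (3) and (18) give

$$\kappa+|u'|+|p^{*\prime}|\le C\bar h,\qquad c\bar\rho\le\rho^*\le C\bar\rho,\qquad|\rho^{*\prime}|+|\rho^*-\bar\rho|\le C|\beta|\bar\rho,\qquad\tau^*\ge c. \tag{19}$$

For the last bound, (18) gives $|\tau^{*\prime}|\le C\tau^*$, and $\tau^*(0)\ge\bar\tau$. The currents of $p^*$ are $J_b^*=0$ and $J_t^*=-J_h^*=u'$.

In Secs. 6.1 and 6.2 we apply (9) to integrals of smooth functions of $\rho$ and $h$. This is justified as follows. Extend the integrands to all real arguments with bounded second derivatives. Replace $\delta\rho$ by its first $n$ Fourier modes and $\delta h$ by its first $n$ modes $\sin k\pi x$. The truncated functional derivatives converge boundedly in $L^2$ on every profile. Under $P$ they also converge in $H^1$, dominated by a multiple of $1+\|p'\|$, because $\delta h$ and our $\Gamma_h$ vanish at the origin. The truncated $\Gamma_h$ vanishes there on every profile. So (9) holds in the limit, without the boundary term.

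### 6.1 Controlling the gradients

In the variables $(\rho,h)$, (8) reads $(J_b,J_h)^{\mathsf T}=-\mathsf D(p)(\rho',h')^{\mathsf T}$, where

$$\Lambda\mathsf D=\begin{pmatrix}A_1&q_1\\q_2&A_2\end{pmatrix}=\begin{pmatrix}1+(d-1)\rho&\beta\rho\\(d-1)h&a+\beta h\end{pmatrix}.$$

Here $A_1,A_2,\Lambda\ge c$ and $A_1A_2=\Lambda+q_1q_2$. Choose functions with

$$f_b'(\rho)=\frac1{|\beta|\rho+\zeta},\qquad f_h'(h)=\frac1{|d-1|h+\zeta}.$$

The symmetric part of ${\rm diag}(f_b',f_h')\,\mathsf D$ is positive definite if

$$(|q_1|+\zeta)(|q_2|+\zeta)\Big(\frac{q_1}{|q_1|+\zeta}+\frac{q_2}{|q_2|+\zeta}\Big)^2<4A_1A_2.$$

The left side is at most $4\max(q_1q_2,0)+\zeta(|q_1|+|q_2|)$. A small $\zeta>0$ therefore gives uniform positivity for all densities and all rates in $\mathcal K$.

Put $\omega=1/(\tau^*f_h'(h^*))$, so that $c\le\omega\le C$ and $|\omega'|\le C\bar h$. Define

$$S=\int\omega\Big[\int_{\rho^*}^{\rho}\big(f_b(s)-f_b(\rho^*)\big)\mathrm ds+\int_{h^*}^{h}\big(f_h(s)-f_h(h^*)\big)\mathrm ds\Big].$$

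This functional is comparable to $\|\delta p\|^2$. Its derivatives are $\Gamma_b=\omega(f_b(\rho)-f_b(\rho^*))$ and $\Gamma_h=\omega(f_h(h)-f_h(h^*))$. The weight was chosen so that $\tau^*\Gamma_h=\delta h+O(\delta h^2)$. Since $\int\delta h=0$,

$$\Big|\int\tau^*\Gamma_h\Big|+\Big|\int\tau\Gamma_h\Big|\le CS. \tag{20}$$

In the variables $(\rho,h)$, (19) gives

$$J-J^*=-\mathsf D(p)\,\delta p'+O(\bar h|\delta p|),\qquad\Gamma'=\omega\,{\rm diag}(f_b',f_h')\,\delta p'+O(\bar h|\delta p|).$$

Also $\int J_h^*\Gamma_h'=-\kappa\int\tau^*\Gamma_h=O(\bar hS)$. Hence

$$\int(J_b\Gamma_b'+J_h\Gamma_h')\le-c\|\delta p'\|^2+C\bar h\,\|\delta p\|\,\|\delta p'\|. \tag{21}$$

We have little information about $K$, so we arrange for its term to have a definite sign. Apply (9) to $F=e^{-m\int\psi h}S$. The integrand of the $K$ term is

$$e^{-m\int\psi h}\Big(\int\tau\Gamma_h-mS\int\psi\tau\Big).$$

By (20), it is non-positive for a large constant $m$. Therefore

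$$\mathbb E\Big[e^{-m\int\psi h}\Big(\int(J_b\Gamma_b'+J_h\Gamma_h')-mS\int J_h\psi'\Big)\Big]\ge0. \tag{22}$$

Write $\Lambda J_h=-(d-1)h\rho'-(ah+\beta h^2/2)'$ and integrate the second term by parts. Using $\|h\|^2\le\bar h$,

$$\Big|\int J_h\psi'\Big|\le C\int h(1+|p'|)\le C\big(\bar h+\sqrt{\bar h}\,\|\delta p'\|\big).$$

With (21) and (22), this gives $X^2\le C\sqrt{\bar h}\,\mathbb E[\|\delta p\|\,\|\delta p'\|]$. By the Cauchy–Schwarz inequality,

$$X^2\le C\bar h\,\mathbb E\|\delta p\|^2. \tag{23}$$

### 6.2 Bath fluctuations

Put $f=\rho/\rho^*$. By (8) and the equations for $p^*$,

$$\Lambda J_b=-(1+g\rho)\rho^*f'+\beta\rho\,(\delta\tau'+gu'\delta\rho).$$

Apply (9) to the functional of $\rho$ with derivative $\Gamma_b=\log(1+f)$. Resetting does not act on it, so $\mathbb E\int J_bf'/(1+f)=0$. The Cauchy–Schwarz inequality and $\rho^2/(\rho^*+\rho)\le1$ give

$$\mathbb E\int\frac{\rho^*f'^2}{1+f}\le C\beta^2X^2.$$

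With $s=\sqrt{1+f}$, this implies $\bar\rho\,\mathbb E\|s'\|^2\le C\beta^2X^2$. Since $\delta\rho$ vanishes somewhere, $|s-\sqrt2|\le\|s'\|$. Now $\delta\rho=\rho^*(s-\sqrt2)(s+\sqrt2)$ and $\int\rho^{*2}(s+\sqrt2)^2\le C\bar\rho^2$. Using also $\|\delta\rho\|_\infty^2\le2\|\delta\rho\|\,\|\delta\rho'\|$, we obtain

$$\mathbb E\|\delta\rho\|^2\le C\sigma^2X^2,\qquad\mathbb E\|\delta\rho\|_\infty^2\le C\sigma X^2. \tag{24}$$

### 6.3 Tracer fluctuations

Let $V$ and $V^*$ be the mean-zero antiderivatives of $\tau$ and $\tau^*$ on $(0,1)$. Note that $u'=-\kappa V^*$. Let $Z=V-(1-\theta)V^*$ be the component of $V$ orthogonal to $V^*$, and put $y=Z'=\delta\tau+\theta\tau^*$. Since $\|V^*\|\ge c$,

$$|\theta|+\|y\|+\|Z\|_\infty\le C\|\delta\tau\|.$$

Apply (9) to $F=\frac12\|Z\|^2$, which is a limit of sums of squares of linear functions of $\tau$. Its derivative $\Gamma_t=-\int_0^xZ$ vanishes at both ends, and $\int\tau\Gamma_t=\int VZ=\|Z\|^2$. So $\mathbb E\int J_tZ=-K[\|Z\|^2]\le0$. Because $u'$ is orthogonal to $Z$,

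$$\mathbb E\int\big(J_t-(1-\theta)u'\big)Z\le0. \tag{25}$$

With $\bar n=1+g\bar\rho$, write (8) as $J_t=-\tau'/\bar n+R$, where $R=R_1\tau'+R_2\rho'$ and

$$R_1=\frac1{\bar n}-\frac1{1+g\rho}+\frac{g\beta\rho\tau}{(1+g\rho)\Lambda},\qquad R_2=-\frac{g\tau}{\Lambda}.$$

Stars denote values at $p^*$. Then $J_t-(1-\theta)u'=-y'/\bar n+(R-R^*)+\theta R^*$, and

$$R-R^*=R_1\delta\tau'+(R_1-R_1^*)\tau^{*\prime}+(R_2-R_2^*)\rho^{*\prime}+R_2\delta\rho'.$$

By (19) and $\|\rho\|^2\le\bar\rho$,

$$|R^*|+|\rho^{*\prime}|\le C\sigma,\qquad\|R_1\|\le C(\|\delta\rho\|+\sigma),\qquad|R_1-R_1^*|\le C(|\delta\rho|+\sigma|\delta\tau|).$$

For the remaining term, integration by parts gives

$$\Big|\int R_2\delta\rho'Z\Big|\le C\|\delta\rho\|_\infty\|\delta\tau\|(1+\|\delta p'\|).$$

Altogether,

$$\Big|\int(R-R^*+\theta R^*)Z\Big|\le C\mathcal E,\qquad\mathcal E:=\big(\|\delta\rho\|_\infty+\sigma\|\delta p'\|\big)\|\delta p'\|.$$

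For the main term, $y$ is periodic and $\int y=\theta\bar\tau$. Also $\delta\tau(0)=-\delta\rho(0)$, because $h(0)=0$. Writing $\tau_0=\tau^*(0)$, we get

$$-\int y'Z=\|y\|^2-y(0)\,\theta\bar\tau=\|\delta\tau\|^2+2\theta\int(\tau^*-\tau_0)y+\theta^2\int\tau^*(\tau_0-\tau^*)+\theta\bar\tau\,\delta\rho(0).$$

The third term is non-negative and the fourth is $O(\mathcal E)$. The second is also $O(\mathcal E)$, because orthogonality gives

$$\int(\tau^*-\tau_0)y=\int(1+g\rho^*)u'Z=g\int(\rho^*-\bar\rho)u'Z=O(\sigma\|\delta\tau\|).$$

Thus (25) and (24) give

$$\mathbb E\|\delta\tau\|^2\le C\,\mathbb E\mathcal E\le C\sqrt\sigma\,X^2. \tag{26}$$

Combining (23), (24) and (26),

$$X^2\le C\bar h\sqrt\sigma\,X^2\le C\big(|\varepsilon-D|\,\bar\rho\,\bar h\big)^{1/4}X^2.$$

If the product in parentheses is small enough, then $X=0$. Every limit law is then concentrated on $p^*$, which proves Theorem 2(b). ∎

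## 7 Conclusion and discussion

We have replaced the MF description of local resetting under geometric confinement by one derived from the lattice dynamics. The exchange correlation that MF theory factorizes is fixed by the two currents through (16). The resulting equations have a unique steady profile, given by (3)–(6). MF theory locates the transition between the repelled and trapped states correctly, and its profiles are exact along the transition line. They are not the limit profiles anywhere else, and under strong confinement they miss both the size and the shape of the depletion at the origin.

One step is incomplete. When $|\varepsilon-D|\,\bar\rho\,\bar h$ is not small, we have shown that $p^*$ is the only possible deterministic limit, but we have not excluded persistent macroscopic fluctuations. We also have not computed $c_0$, so we cannot say whether the parameters with $\varepsilon\ne D$ simulated in [7] lie in the proven range. Since (23) holds at all densities, the missing ingredient is a bound on the long-wavelength modes when the two species are strongly coupled. It would also be useful to find the finite-size corrections on the line $\varepsilon=D$ and compare them with the deviations reported in [7].
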